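\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym,theorem}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newenvironment{Proofc}[1]{\smallskip\par\noindent\textsc{#1}\quad}%
  {\hfill$\Box$\bigskip\par}
\newenvironment{Proof}{\begin{Proofc}{Proof}}{\end{Proofc}}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\l{\lambda}
\def\th{\theta}
\def\z{\zeta}
\def\pd{\partial}

\newcommand{\Go}{\Gamma^\circ}
\newcommand{\cV}{{\cal V}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\R}{{\mathbb R}}
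\newcommand{\tr}[2]{\langle #1(0^+),#2\rangle}

\begin{document}
\title{The vanishing viscosity limit for Mean Field Games systems on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the vanishing viscosity limit of second order Mean Field Games systems on a network. The Kirchhoff weights are arbitrary, the convex Hamiltonian may depend nonlocally on the population, and the nondecreasing local coupling may vary with the viscosity. The limit is a first order system with a new transition condition: agents accumulate at the vertices, and an explicit convex function links the size of each queue to the cost of waiting in it. A coupling which vanishes with the viscosity can change this condition. We also prove existence for both systems, uniqueness of the limit distribution under monotonicity, and convergence in the stationary case.
\end{abstract}
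\begin{description}
\item[\textbf{MSC 2020}:] 35R02, 35Q89, 35B25, 49N80.
\item[\textbf{Keywords}:] mean field games, networks, vanishing viscosity, transition conditions.
\end{description}

\section{Introduction}\label{intro}

Mean Field Games (briefly, MFG) describe Nash equilibria among a continuum of small agents \cite{hmc,ll}. An equilibrium solves a Hamilton-Jacobi-Bellman (briefly, HJB) equation for the value function $u$, coupled with a Fokker-Planck (briefly, FP) equation for the distribution $m$ of the agents. When the agents move on a network, the basic question is which \emph{transition conditions} hold at the vertices.

Two separate answers are available. For noisy agents, Camilli and Marchi \cite{cm} derived a Kirchhoff condition for $u$ and dual conditions for $m$, and studied the stationary system. Achdou, Dao, Ley and Tchou treated general Kirchhoff weights \cite{adlt1} and, for Lipschitz Hamiltonians, the finite horizon problem \cite{adlt2}; sticky vertices are considered in \cite{bc}. For deterministic agents with nonlocal interactions, Achdou, Mannucci, Marchi and Tchou \cite{ammt} constructed equilibria as measures on trajectories. In their model mass may concentrate at a vertex, and the cost of staying there is one of the data. Stationary first order games are related to Wardrop equilibria in \cite{abgr}.

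The purpose of this paper is to connect the two theories by letting the viscosity $\e$ tend to zero. We prove that the solutions converge, along subsequences, to a solution of a first order system. In this system each vertex $v_i$ carries a mass $\mu_i(t)$ and a waiting cost $\l_i(t)$, linked by
\[
\mu_i(t)\in\pd_\l A_i(t,\l_i(t)),
\]
where $A_i$ is given by the explicit formula \eqref{A}. The formula covers every scaling of the local coupling $V^\e$ which has a locally uniform limit. For $V^\e(m)=\e^\sigma m$ it gives four regimes.
\begin{itemize}
\item If $\sigma=0$, no mass stays at the vertices. The only transition conditions are the continuity of $u$ and the conservation of the flux.
\item If $0<\sigma<1$, waiting at $v_i$ has the cost $\Lambda_i$ of standing still on the cheapest incident edge.
\item If $\sigma>1$, waiting has a cost $\ell_i\le\Lambda_i$ which depends on the Kirchhoff weights.
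\item If $\sigma=1$, the waiting cost grows from $\ell_i$ to $\Lambda_i$ with the size of the queue.
\end{itemize}
In the first two regimes the Kirchhoff weights leave no trace in the limit. In the last three the limit equations on the edges are identical, and yet the limit distributions can be different (Remark \ref{example}).

For a single Hamilton-Jacobi equation on a network the vanishing viscosity limit is well understood \cite{blt,cms,in,ls,mor}. The Kirchhoff condition turns into a flux limiter in the sense of \cite{im}, which is our $-\ell_i$. These results rely on the comparison principle, which is not available for the coupled system. For MFG without vertices the limit is studied in \cite{cgpt,cig,tz}. On metric graphs, the small noise limit of the Schr\"odinger problem is obtained in \cite{kp}, and the continuity equation is analysed in \cite{efmm} and, with mass stored at the vertices, in \cite{bhp}.

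Our notion of weak solution, and its construction by convex duality, come from \cite{c,cg,cgpt}. A cell problem which is itself a stationary MFG appears in the homogenization result \cite{cdm}. To estimate the energy of a boundary layer we use the Modica-Mortola argument, in a way similar to the treatment of contact energies in \cite{mod}. What makes this argument applicable here is that averaging in time gives a bound on the flux which is uniform in $\e$.

To our knowledge, no convergence result of this kind was known for MFG on networks. Along the way we obtain weak solutions of the viscous system for Hamiltonians of any power growth, including the quadratic case left open in \cite{adlt2}. We also characterize equilibria of the type introduced in \cite{ammt} by a system of differential equations. The monotonicity of the local coupling is essential to our method, whereas none is needed for the nonlocal terms. We give no rate of convergence, and we do not claim uniqueness of the limit value function.

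The remainder of this section fixes the notation. Section \ref{sec2} derives the limit system formally. Section \ref{sec3} states the results, passes to the limit in each of the two equations and then in the system. The duality inequality and the construction of viscous solutions are postponed to Appendix \ref{appendix}.

\vskip 8mm
{\bf Networks.} The network $\G$ is a connected subset of a Euclidean space, made of finitely many smooth simple arcs $e_j$, $j\in J$, which meet only at their end points. These form the set $\cV=\{v_i\}_{i\in I}$ of vertices. Each edge has two distinct end points and is identified with $[0,l_j]$ by arclength. We put $Inc_i:=\{j:\,v_i\in e_j\}$; vertices of degree one are allowed. We set $n_{ij}=1$ if $v_i$ is the initial point of $e_j$, and $n_{ij}=-1$ if it is the final one. Moreover $\Go:=\G\setminus\cV$, $Q:=(0,T)\times\G$, and $\hat\G$ is the disjoint union of the closed edges.

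We write $u_j$ for the restriction of $u$ to $e_j$, $\pd u$ for the derivative along the edges, and $\pd_ju(v_i):=n_{ij}\pd u_j(v_i)$. The edge index is omitted when possible. The elements of $C^k(\G)$ and $W^{1,r}(\G)$ are continuous on $\G$ and have the stated regularity on each closed edge. The set $\cP(\G)$ of probability measures carries the weak topology. We decompose $m\in\cP(\G)$ as
\begin{equation}\label{dec}
m=\rho\,dx+m^s+\sum_{i\in I}\mu_i\d_{v_i},
\end{equation}
where $m^s$ is singular and carried by $\Go$. A curve $m\in C([0,T];\cP(\G))$ is identified with the measure $m(t)dt$. We use the convention $0\cdot\infty=0$.

\section{A formal derivation of the limit system}\label{sec2}

Let $\nu_j$ and $\a_{ij}$ be positive numbers. Consider agents who diffuse in $e_j$ with coefficient $\e\nu_j$, and who leave $v_i$ through $e_j$ with probability proportional to $\a_{ij}\nu_j$. Following \cite{adlt2,cm}, their equilibria solve
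\begin{equation}\label{MFGe}
\left\{
\begin{aligned}
&-\pd_tu-\e\nu\pd^2u+H(t,x,\pd u;m(t))=V^\e(m) &&\text{in }(0,T)\times\Go\\
&\pd_tm-\e\nu\pd^2m-\pd\big(m\,\pd_pH(t,x,\pd u;m(t))\big)=0 &&\text{in }(0,T)\times\Go\\
&\textstyle\sum_{j\in Inc_i}\a_{ij}\nu_j\pd_ju=0 &&\text{at }v_i\\
&\textstyle\sum_{j\in Inc_i}\big[\e\nu_j\pd_jm+n_{ij}m_j\pd_pH_j\big]=0 &&\text{at }v_i\\
&u_j=u_k,\quad m_j/\a_{ij}=m_k/\a_{ik} &&\text{at }v_i,\ j,k\in Inc_i\\
&u(T)=g(\cdot\,;m(T)),\quad m(0)=m_0.
\end{aligned}
\right.
\end{equation}
The Lagrangian is $L(t,x,a;m):=\sup_p\{-ap-H(t,x,p;m)\}$.

The local coupling acts on two scales: densities of order $1$ on the edges, and densities of order $1/\e$ near the vertices. With $F_j^\e(s):=\int_0^sV_j^\e$, we accordingly introduce
\begin{equation}\label{limits}
f_j(s):=\lim_{\e\to0}V^\e_j(s),\qquad k_j(z):=\lim_{\e\to0}\frac{F_j^\e(z/\e)}{z/\e}\in[0,\infty]\quad(z>0),
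\end{equation}
and $f_j^\infty:=\sup f_j$. Given $m$, we define for $j\in Inc_i$
\[
H_{ij}(t,p):=H_j(t,v_i,n_{ij}p;m(t)),\qquad P_{ij}(t,s):=\max\{p:\ H_{ij}(t,p)\le s\},
\]
where $s\ge\min_pH_{ij}(t,p)$, and $P_{ij}(t,\infty):=\infty$. We then set
\begin{align*}
\Lambda_i(t)&:=\min_{j\in Inc_i}\big\{f_j^\infty+L_j(t,v_i,0;m(t))\big\},\\
\Psi_i(t,c,\l)&:=\sum_{j\in Inc_i}\a_{ij}\nu_j\,P_{ij}\big(t,k_j(\a_{ij}c)-\l\big)\qquad(c>0,\ \l\le\Lambda_i(t)).
\end{align*}
With $y^-:=\max(-y,0)$, the \emph{vertex law} and its conjugate are
\begin{equation}\label{A}
A_i(t,\l):=\left\{\begin{array}{ll}\displaystyle\int_0^\infty\Psi_i(t,c,\l)^-\,dc&\text{if }\l\le\Lambda_i(t),\\[8pt]
+\infty&\text{if }\l>\Lambda_i(t),\end{array}\right.
\end{equation}
\[
G_i(t,\mu):=\sup_{\l\in\R}\{\l\mu-A_i(t,\l)\}\qquad(\mu\ge0).
\]
We motivate these definitions in two ways. The two arguments are heuristic and are not used in the proofs.

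\vskip 8pt
\emph{Boundary layer:}
At distance $x$ from $v_i$ along $e_j$, we look for
\[
u\approx u(t,v_i)+\e\chi_j(x/\e),\qquad m\approx\e^{-1}z_j(x/\e),
\]
and we put $\l=-\pd_tu(t,v_i)$. At leading order we find a stationary system of the type studied in \cite{cm}, posed on a star with infinite edges:
\[
-\nu_j\chi_j''+H_{ij}(\chi_j')+\l=\frac{d}{dz}\big(zk_j(z)\big)\Big|_{z=z_j},\qquad \nu_jz_j'+z_j\pd_pH_{ij}(\chi_j')=0,
\]
with $z_j(0)=\a_{ij}c$ and $\sum_j\a_{ij}\nu_j\chi_j'(0)=0$. The quantity $z_j[H_{ij}(\chi_j')+\l-k_j(z_j)]$ is constant along each edge and vanishes at infinity. For decreasing profiles this gives $\chi_j'=P_{ij}(k_j(z_j)-\l)$. The Kirchhoff condition becomes $\Psi_i(c,\l)=0$, and the mass of the layer is
\[
\mu_i=\sum_j\int_0^{\a_{ij}c}\frac{\nu_j\,dz}{\pd_pH_{ij}(P_{ij}(k_j(z)-\l))}=\pd_\l A_i(\l).
\]

\vskip 8pt
\emph{Optimal control:}
Once the nonlocal terms are frozen, \eqref{MFGe} is the optimality system for the minimization of
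\[
\iint_Q\big[mL(t,x,a)+F^\e(m)\big]dx\,dt+\int_\G g\,m(T)\,dx
\]
among the solutions of the FP equation with drift $a$. A layer at rest needs the drift $\nu_jz_j'/z_j$, directed along the edges leaving $v_i$. Its cost per unit time is therefore $\sum_j\int z_j[L_j(\nu_jz_j'/z_j)+k_j(z_j)]$. The least cost of a layer of mass $\mu$ is $G_i(t,\mu)$, and $\l_i$ is the corresponding marginal cost.

\vskip 8pt
Both arguments lead to the system
\begin{equation}\label{MFG0}
\left\{
\begin{aligned}
&-\pd_tu+H(t,x,\pd u;m(t))\le f(\rho), &&\text{with equality if }\rho>0\\
&\pd_tm-\pd\big(m\,\pd_pH(t,x,\pd u;m(t))\big)=0 &&\text{in }(0,T)\times\Go\\
&u_j=u_k,\quad \textstyle\mu_i'=\sum_{j\in Inc_i}n_{ij}m_j\pd_pH_j &&\text{at }v_i\\
&-\pd_tu(t,v_i)\le\l_i(t), &&\text{with equality if }\mu_i(t)>0\\
&\mu_i(t)\in\pd_\l A_i(t,\l_i(t))\\
&u(T)\le g(\cdot\,;m(T)),\quad m(0)=m_0,
\end{aligned}
\right.
\end{equation}
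with equality in the terminal condition where there are agents. The fourth and fifth lines are imposed only for $i$ in
\[
I_0:=\{i\in I:\ f_j^\infty<\infty\text{ for some }j\in Inc_i\};
\]
at the other vertices $\mu_i=0$. If $f_j$ is bounded, mass may also concentrate inside $e_j$, where it pays $f_j^\infty$.

\section{Main results}\label{sec3}

From now on the positive values of $\e$ run through a sequence in $(0,1]$ which tends to $0$. Let $\cZ$ be the set of the functions $\z\ge0$ which are Lipschitz on each edge and such that $\z_j(v_i)/\a_{ij}$ does not depend on $j\in Inc_i$. For some $r>1$ and $C_0>0$ we assume
\begin{align}
&H_j\in C([0,T]\times[0,l_j]\times\R\times\cP(\G))\text{ is convex and $C^1$ in }p;\label{H1}\\
&C_0^{-1}|p|^r-C_0\le H_j(t,x,p;m)\le C_0|p|^r+C_0,\qquad H_j(t,x,0;m)\le0;\label{H2}\\
&g\in C(\G\times\cP(\G)),\qquad m_0\in\cZ,\qquad\textstyle\int_\G m_0\,dx=1;\label{H3}\\
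&V_j^\e\in C([0,\infty))\text{ is nondecreasing},\qquad V_j^\e(0)=0;\label{H4}\\
&\text{the limits \eqref{limits} exist, the first one locally uniformly.}\label{H5}
\end{align}
The conditions at $p=0$ and $s=0$ are normalizations. No growth condition is imposed on $V^\e$. Since $F_j^\e(s)/s$ is nondecreasing, the second limit in \eqref{limits} always exists along a subsequence, by Helly's theorem.

We put $V^0:=f$, $F^0=F:=\int_0^\cdot f$, $F^{\e*}(\b):=\sup_{s\ge0}\{\b s-F^\e(s)\}$ and $r':=r/(r-1)$. We fix $\z_0\in\cZ$ with $\z_0\ge m_0+1$. The Lagrangian is continuous and nonnegative, and $C^{-1}|a|^{r'}-C\le L\le C|a|^{r'}+C$.

The function $P_{ij}(t,\cdot)$ is continuous, concave and strictly increasing, while $k_j$ is nondecreasing and $k_j\ge f_j^\infty$. Hence $A_i$ is a well defined Borel function. In the variable $\l$ it is convex, nondecreasing and lower semicontinuous, and it vanishes for $\l\le0$. Consequently $0\le G_i(t,\mu)\le\Lambda_i(t)\mu$. For $i\notin I_0$ we have $A_i\equiv0$, and $G_i(t,\mu)=\infty$ if $\mu>0$.

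We say that the data are \emph{frozen} at a curve $\bar m\in C([0,T];\cP(\G))$ when we use $H(t,x,p;\bar m(t))$ and $g(x;\bar m(T))$. The measure is then dropped from the notation, and often $(t,x)$ as well.

\begin{Definition}\label{def1}
Let $\e\ge0$ and let the data be frozen.
\begin{itemize}
\item[(i)] An \emph{$\e$-flow} is a pair $(m,a)$ with $m\in C([0,T];\cP(\G))$, $m(0)=m_0$, $a\in L^{r'}(m)$ and $a=0$ at the vertices, such that
\begin{equation}\label{flow}
\int_\G\phi\,d\big(m(t_2)-m(t_1)\big)=\int_{t_1}^{t_2}\!\!\int_{\Go}\big(\e\nu\pd^2\phi+a\pd\phi\big)\,dm(t)\,dt
\end{equation}
for $t_1\le t_2$ and for all $\phi\in C^2(\G)$ satisfying the Kirchhoff condition in \eqref{MFGe}. If $\e>0$ we also require $m\in L^1(Q)$.
\item[(ii)] An \emph{$\e$-subsolution} consists of a function $u\in L^r(0,T;W^{1,r}(\G))$ bounded from below and of a function $\b\ge0$ with $F^{\e*}(\b)\in L^1(Q)$, such that
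\begin{equation}\label{sub}
\iint_Q\big[u\,\pd_t\z+\e\nu\,\pd u\,\pd\z+(H(\pd u)-\b)\z\big]\le\int_\G g\,\z(T)
\end{equation}
whenever $\z$ is Lipschitz on each $[0,T]\times e_j$, $\z(t)\in\cZ$ and $\z(0)=0$. If $\e=0$ it also includes nonnegative functions $\l_i\in L^\infty(0,T)$, $i\in I_0$, such that $A_i(\cdot,\l_i)\in L^1(0,T)$ and $-\pd_tu(\cdot,v_i)\le\l_i$ in the sense of distributions.
\end{itemize}
\end{Definition}

Every $\phi\in C^1(\G)$ is a uniform limit of functions of $C^2(\G)$ which are constant near the vertices, with derivatives converging boundedly on $\Go$. For $\e=0$, either of these two classes can thus be used in \eqref{flow}. Similarly, for $\e=0$ it is enough to take in \eqref{sub} functions which vanish near the vertices. So the weights enter the limit problem only through $A_i$.

For $\z\in\cZ$, inequality \eqref{sub} shows that
\begin{equation}\label{monot}
t\mapsto\int_\G u(t)\z+\int_0^t\!\!\int_\G\big[(\b-H(\pd u))\z-\e\nu\,\pd u\,\pd\z\big]\quad\text{is nondecreasing}
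\end{equation}
outside a null set. Hence $\int_\G u(t)\z$ has a finite essential limit at $t=0$, denoted by $\tr{u}{\z}$. Using \eqref{dec}, we define
\begin{align*}
B_\e(m,a)&:=\int L(a)\,dm+\iint_QF^\e(\rho)+\int f^\infty dm^s+\sum_{i\in I}\int_0^TG_i(t,\mu_i)\,dt+\int_\G g\,dm(T),\\
D_\e(u,\b,\l)&:=\tr{u}{m_0}-\iint_QF^{\e*}(\b)-\sum_{i\in I_0}\int_0^TA_i(t,\l_i)\,dt.
\end{align*}
Here and below $L$ is integrated over $(0,T)\times\Go$, and \emph{all the terms involving $m^s$, $\mu_i$ or $\l_i$ are absent when $\e>0$}.

\begin{Definition}\label{def2}
A \emph{weak solution} of \eqref{MFGe} (for $\e>0$) or of \eqref{MFG0} (for $\e=0$) consists of an $\e$-flow $(m,a)$ with $B_\e(m,a)<\infty$ and of an $\e$-subsolution, for the data frozen at $m$, such that
\[
\b=V^\e(\rho)\ \text{ a.e.},\qquad a=-\pd_pH(\pd u)\ \text{ a.e. on }\{\rho>0\},\qquad\mu_i\in\pd_\l A_i(\cdot,\l_i)\ \text{ a.e.}
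\]
for $i\in I_0$, and
\begin{equation}\label{energy}
\tr{u}{m_0}=\int L(a)\,dm+\iint_Q\b\rho+\int f^\infty dm^s+\sum_{i\in I_0}\int_0^T\l_i\mu_i\,dt+\int_\G g\,dm(T).
\end{equation}
For $\e>0$ we also require $u\ge\min g$.
\end{Definition}

Classical solutions of \eqref{MFGe} are weak solutions: \eqref{sub} and \eqref{energy} follow by integration by parts, and the lower bound by the maximum principle. Our main result is the following.

\begin{Theorem}\label{main}
Assume \eqref{H1}--\eqref{H5}.
\begin{itemize}
\item[(i)] For every $\e>0$, system \eqref{MFGe} has a weak solution.
\item[(ii)] Let $(u^\e,m^\e)$ be any weak solutions of \eqref{MFGe}. Then there is a weak solution $(u,m,a,\l)$ of \eqref{MFG0} such that, along a subsequence,
\begin{gather*}
m^\e\to m\ \text{ in }C([0,T];\cP(\G)),\qquad u^\e\to u\ \text{ in }L^r(0,T;C(\G)),\\
V^\e(m^\e)\to f(\rho)\ \text{ in }L^1(Q),\qquad\tr{u^\e}{m_0}\to\tr{u}{m_0}.
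\end{gather*}
If $f_j$ is strictly increasing, then $m^\e\to\rho$ in measure on $(0,T)\times e_j$.
\item[(iii)] Let $H=H^0(t,x,p)-\Phi(x;m)$ with $\Phi\in C(\G\times\cP(\G))$. Assume that
\[
\int_\G\big(\Phi(x;m_1)-\Phi(x;m_2)\big)\,d(m_1-m_2)\ge0\qquad\text{for all }m_1,m_2\in\cP(\G),
\]
and that $g$ has the same property. Assume also that either the inequality for $\Phi$ is strict when $m_1\ne m_2$, or all the $f_j$ are strictly increasing and unbounded. Then all the weak solutions of \eqref{MFG0} have the same $m$, and the whole sequence $m^\e$ converges.
\end{itemize}
\end{Theorem}

When $f\equiv0$, the limit can be described by individual trajectories. Given $m$ and bounded Borel functions $\l_i$, the cost of a curve $\gamma$ of class $W^{1,r'}$ with values in $\G$ is
\[
\cJ(\gamma):=\int_0^T\Big[L(t,\gamma,\dot\gamma;m(t))\,{\bf 1}_{\{\gamma\in\Go\}}+\sum_{i\in I}\l_i(t)\,{\bf 1}_{\{\gamma=v_i\}}\Big]dt+g(\gamma(T);m(T)).
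\]
In the spirit of \cite{ammt}, a probability measure on such curves, with marginals $m(t)$ and $m(0)=m_0$, is called a \emph{relaxed equilibrium} if the following holds for some bounded $\l_i$ with $\mu_i\in\pd_\l A_i(\cdot,\l_i)$ a.e.: almost every curve minimizes $\cJ$ among the curves with the same starting point.

\begin{Theorem}\label{lagr}
Assume \eqref{H1}--\eqref{H5} and $f\equiv0$. A curve $m$ is the distribution of a weak solution of \eqref{MFG0} if and only if it is the curve of marginals of a relaxed equilibrium. In particular this holds for every limit point of $m^\e$.
\end{Theorem}

Our last result concerns the stationary system of \cite{adlt1,cm}, namely
\begin{equation}\label{stat}
-\e\nu\pd^2u+H(x,\pd u;m)+E=V^\e(m),\qquad\e\nu\pd^2m+\pd\big(m\,\pd_pH(x,\pd u;m)\big)=0,
\end{equation}
with the transition conditions of \eqref{MFGe} and with $\int_\G u=0$, $m\ge0$, $\int_\G m=1$.

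\begin{Theorem}\label{ergodic}
Assume \eqref{H1}, \eqref{H2}, \eqref{H4}, \eqref{H5}, with $H$ independent of $t$. Let $(u^\e,m^\e,E^\e)$ be classical solutions of \eqref{stat}. Then a subsequence converges in $C(\G)\times\cP(\G)\times\R$ to a triple $(u,m,E)$ such that $u\in W^{1,r}(\G)$ and
\begin{itemize}
\item[(a)] $H(x,\pd u;m)+E\le f(\rho)$ a.e., with equality a.e. on $\{\rho>0\}$;
\item[(b)] $q:=-\rho\,\pd_pH(x,\pd u;m)$ is constant on each edge, and $\sum_{j\in Inc_i}n_{ij}q_j=0$;
\item[(c)] $E\le f^\infty+L(x,0;m)$ on $\Go$, with equality $m^s$-a.e.;
\item[(d)] $\mu_i\in\pd A_i(E)$ for every $i\in I$.
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
Let $V^\e(s)=\e^\sigma s^\gamma$ with $\gamma>0$. If $\sigma=0$, then $I_0=\emptyset$. If $0<\sigma<\gamma$, then $f\equiv0$, $k\equiv\infty$ and $G_i=\Lambda_i\mu$. If $\sigma>\gamma$, then $f\equiv k\equiv0$ and $G_i=\ell_i\mu$, where
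\[
\ell_i(t):=\max\Big\{\l\le\Lambda_i(t):\ \sum_{j\in Inc_i}\a_{ij}\nu_jP_{ij}(t,-\l)\ge0\Big\}.
\]
If $\sigma=\gamma$, then $k(z)=z^\gamma/(\gamma+1)$, and the slope of $G_i$ increases from $\ell_i$ to $\Lambda_i$.

The critical scaling $V^\e(s)=V(\e s)$ is a natural one. The change of variables $(t,x,u,m)\mapsto(t/\e,x/\e,u/\e,\e m)$ turns \eqref{MFGe} into a game with fixed viscosity, fixed coupling $V$ and unit mass, on a network with long edges. At large scale, its local congestion survives only at the vertices.
\end{Remark}

\begin{Remark}\label{example}\rm
The regimes with $\sigma>0$ do give different distributions. Let $\G$ be a star with $d$ edges and let $x$ be the distance from its centre. Take $\a_{ij}=\nu_j=1$, $V^\e(s)=\e^\sigma s$ and $L=\frac12(a+b)^2+U(x)$. Here $b>0$, $U$ is smooth, $\min U=0$ and $U_0:=U(0)\in(0,b^2/2)$. At the centre $\ell=U_0$ and $\Lambda=U_0+b^2/2$, and for $\sigma=1$
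\[
A'(\l)=2d\big(b-\sqrt{b^2+2U_0-2\l}\big)\qquad(\ell\le\l<\Lambda).
\]
At the other vertices $A_i=0$ on $(-\infty,\Lambda_i]$.

Apply Theorem \ref{ergodic}, and let $\mu$ be the mass at the centre. By (c), $E\le b^2/2$. Since $q=0$ on a tree, (a), (c) and (d) show that $\mu<1$ implies $E=b^2/2$. Then (d) gives
\[
\mu=0\ \text{ if }0<\sigma<1,\qquad\mu=\min\big\{1,\,2d(b-\sqrt{2U_0})\big\}\ \text{ if }\sigma=1,\qquad\mu=1\ \text{ if }\sigma>1.
\]
\end{Remark}

The proofs rest on the following inequality, established in Appendix \ref{appdual}. Given a subsolution, the distributions $\pd_tu+\e\nu\pd^2u-H(\pd u)+\b$ on $(0,T)\times\Go$ and $\pd_tu(\cdot,v_i)+\l_i$ on $(0,T)$ are nonnegative measures. We call $S$ and $S_i$ the densities of their absolutely continuous parts.

\begin{Proposition}\label{duality}
Let $\e\ge0$ and let the data be frozen. For every $\e$-flow with $B_\e<\infty$ and every $\e$-subsolution,
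\begin{align*}
B_\e-D_\e\ge{}&\iint_Q\rho\big[L(a)+H(\pd u)+a\,\pd u+S\big]+\iint_Q\big[F^\e(\rho)+F^{\e*}(\b)-\b\rho\big]\\
&+\sum_{i\in I_0}\int_0^T\big[G_i(t,\mu_i)+A_i(t,\l_i)-\l_i\mu_i+S_i\mu_i\big]dt.
\end{align*}
\end{Proposition}

All three integrands are nonnegative. Consider a flow and a subsolution for the data frozen at $m$, with $u\ge\min g$ if $\e>0$. The equality cases of Fenchel's inequality give the following criterion:
\begin{equation}\label{criterion}
\text{they form a weak solution}\iff B_\e\le D_\e .
\end{equation}
In that case $B_\e=D_\e$ and the flow minimizes $B_\e$. Moreover $S\rho=0$ and $S_i\mu_i=0$ a.e. This is the sense in which weak solutions satisfy the equalities in the first and fourth lines of \eqref{MFG0}.

In the next two subsections, $(H_n,g_n)$ are data independent of the measure. They satisfy \eqref{H1}--\eqref{H3} with the same constants and converge locally uniformly to $(H,g)$, so that $L_n\to L$ locally uniformly. The numbers $\e_n>0$ either tend to $0$ or are constant. We call $\e$ their limit and put $F_n:=F^{\e_n}$.

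\subsection{On the Hamilton-Jacobi-Bellman equation}\label{HJBsubsect}

\begin{Theorem}\label{hjb}
Let $(u_n,\b_n)$ be $\e_n$-subsolutions for $(H_n,g_n)$, with $u_n\ge-K$. Then
\begin{equation}\label{apriori}
D_{\e_n}(u_n,\b_n)+\frac1C\iint_Q|\pd u_n|^r+\frac12\iint_QF_n^*(\b_n)\le C,
\end{equation}
where $C$ depends on $(H_n,g_n,u_n)$ only through $C_0$, $K$ and $\sup_n\|g_n\|_\infty$.

Assume that $D_{\e_n}(u_n,\b_n)$ is bounded from below. Then, along a subsequence, $u_n\to u$ in $L^r(0,T;C(\G))$, $\b_n\rightharpoonup\b$ in $L^1(Q)$, and $F_n^*(\b_n)\,dx\,dt$ converges weakly to a measure $\fd$ on $[0,T]\times\G$. The pair $(u,\b)$, completed by suitable $\l_i$ if $\e=0$, is an $\e$-subsolution, and
\begin{gather}
\limsup_n\tr{u_n}{m_0}\le\tr{u}{m_0},\label{trace}\\
\fd\ge F^{\e*}(\b)\,dx\,dt+\sum_{i\in I_0}A_i(t,\l_i)\,dt\otimes\d_{v_i}.\label{dlow}
\end{gather}
\end{Theorem}

\begin{Proof}
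\emph{Step 1: compactness.}
In \eqref{sub} we take approximations of $\z_0{\bf 1}_{(t,T]}$. We use \eqref{H2}, Young's inequality and $\b_n\z_0\le\frac12F_n^*(\b_n)+\frac12F_n(2\z_0)$. For a.e. $t$ this gives
\[
\int_\G u_n(t)\z_0+\frac1C\int_t^T\!\!\int_\G|\pd u_n|^r\le C+\frac12\iint_QF_n^*(\b_n).
\]
Since $m_0\le\z_0$ and $u_n\ge-K$, letting $t\to0$ proves \eqref{apriori}.

Let $D_{\e_n}$ be bounded from below. Then $F_n^*(\b_n)$ is bounded in $L^1(Q)$, and $u_n$ is bounded in $L^\infty(0,T;L^1(\G))$ and in $L^r(0,T;W^{1,r}(\G))$. For every $s>0$ we have $\b_n\le(F_n^*(\b_n)+F_n(s))/s$, so $\b_n$ is equi-integrable. We extract weak limits $u$, $\b$ and $\fd$.

By \eqref{monot}, $\int_\G u_n(\cdot)\psi$ is bounded in $BV(0,T)$ for each nonnegative $\psi\in C_c^\infty(\Go)$. The embedding $W^{1,r}(\G)\subset C(\G)$ is compact. Hence for each $\th>0$ there are finitely many such functions $\psi_k$ with
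\[
\|v\|_\infty\le\th\|v\|_{W^{1,r}}+\sum_k\Big|\int_\G v\psi_k\Big|\qquad\text{for all }v\in W^{1,r}(\G).
\]
It follows that $u_n\to u$ in $L^r(0,T;C(\G))$. Again by \eqref{monot}, for a.e. $t$,
\[
\tr{u_n}{m_0}\le\int_\G u_n(t)m_0+C\int_0^t\!\!\int_\G\big(1+\b_n+|\pd u_n|\big).
\]
The last term tends to $0$ with $t$, uniformly in $n$. This proves \eqref{trace}.

\emph{Step 2: the edges.}
For every bounded measurable $a$ we have $H_n(\pd u_n)\ge-a\,\pd u_n-L_n(a)$. We insert this in \eqref{sub}, pass to the limit and take the supremum over $a$. This gives \eqref{sub} for $(u,\b)$. Likewise $F_n^*(\b_n)\ge\b_ns-F_n(s)$ for every bounded measurable $s\ge0$, whence
\begin{equation}\label{lscE}
\liminf_n\iint_ZF_n^*(\b_n)\ge\iint_ZF^{\e*}(\b)\qquad\text{for every measurable }Z\subset Q.
\end{equation}
Thus $\fd\ge F^{\e*}(\b)\,dx\,dt$, and the proof is complete if $\e>0$.

\emph{Step 3: the vertices.}
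Let $\e=0$ and $i\in I_0$. Since $F^*(\b)$ is finite a.e., we have $\b\le f^\infty$. On an edge with $f_j^\infty<\infty$ this gives $-\pd_tu\le f_j^\infty+L_j(t,x,0)$. The map $x\mapsto u(\cdot,x)$ is continuous with values in $L^r(0,T)$, so the inequality holds in the sense of distributions in $t$ at every point of the closed edge. Therefore $-\pd_tu(\cdot,v_i)$ is a measure with nonpositive singular part, and with density $\tilde\l\le\Lambda_i$.

We set $\l_i:=\tilde\l^+$, so that $A_i(t,\l_i)=A_i(t,\tilde\l)$. Put $\fd_i:=\fd(\cdot\times\{v_i\})$. Let $t_0$ be a point where the two measures have derivatives $\tilde\l(t_0)\le\Lambda_i(t_0)$ and $\fd_i'(t_0)$. It remains to prove
\begin{equation}\label{claimA}
A_i(t_0,\tilde\l(t_0))\le\fd_i'(t_0).
\end{equation}

We orient the edges away from $v_i$ and write $\a_j=\a_{ij}$. Let $\l<\tilde\l(t_0)$, and let $c_*>0$ satisfy $\Psi_i(t_0,c_*,\l)<0$; if there is no such $c_*$, then $A_i(t_0,\l)=0$. All the numbers $k_j(\a_jc_*)$ are finite. For $0<c\le c_*$ put
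\[
p_j(c):=P_{ij}\big(t_0,k_j(\a_jc)-\l\big).
\]
Since $\l<\Lambda_i(t_0)$, the function $\pd_pH_{ij}(t_0,p_j(c))$ lies between two positive constants. By separation of variables there is a Lipschitz, exponentially decreasing solution of
\[
\nu_jc_j'=a_jc_j\ \text{ a.e. in }(0,\infty),\qquad a_j:=-\pd_pH_{ij}(t_0,p_j(c_j)),\qquad c_j(0)=c_*.
\]
We set $z_j:=\a_jc_j$ and
\[
\mu:=\sum_j\int_0^\infty z_j\,dy,\qquad W(t):=\sum_j\int_0^\infty z_j\big[L_j(t,v_i,a_j)+k_j(z_j)\big]dy .
\]
The function $W$ is continuous. At $t=t_0$ we have $L_j(a_j)=-a_jp_j(c_j)-k_j(z_j)+\l$. Hence
\begin{equation}\label{profile}
W(t_0)-\l\mu=-\sum_j\a_j\nu_j\int_0^\infty p_j(c_j)c_j'\,dy=\int_0^{c_*}\Psi_i(t_0,c,\l)\,dc .
\end{equation}

Let $0\le\chi\in C_c^\infty(0,T)$, and let $\psi$ be a cut-off function equal to $1$ near $v_i$. We use in \eqref{sub} the test function
\[
\z=\chi(t)\,\psi(x)\,\e_n^{-1}z_j(x/\e_n).
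\]
Up to an exponentially small term containing $\pd\psi$, we have $\e_n\nu_j\pd\z=a_j(x/\e_n)\z$. Moreover
\[
a_j\pd u_n+H_n(\pd u_n)\ge-L_n(a_j),\qquad\b_nz_j/\e_n\le F_n^*(\b_n)+F_n(z_j/\e_n).
\]
Since $F_n(s)/s$ is nondecreasing and $k_j(\a_jc_*)<\infty$, dominated convergence gives $\int\e_nF_n(z_j/\e_n)\,dy\to\int z_jk_j(z_j)\,dy$. Using the convergence of $u_n$ in $L^r(0,T;C(\G))$, we obtain
\[
\mu\int_0^T\chi'(t)\,u(t,v_i)\,dt\le\int_0^T\chi W\,dt+\int\chi\psi\,d\fd .
\]
Shrinking the support of $\psi$ yields $-\mu\,\pd_tu(\cdot,v_i)\le W\,dt+\fd_i$. We differentiate at $t_0$ and use $\l<\tilde\l(t_0)$ together with \eqref{profile}. This gives
\[
-\int_0^{c_*}\Psi_i(t_0,c,\l)\,dc\le\fd_i'(t_0).
\]
Since $\Psi_i$ is nondecreasing in $c$, the supremum of the left-hand side over the admissible $c_*$ is $A_i(t_0,\l)$. Letting $\l\uparrow\tilde\l(t_0)$ proves \eqref{claimA}.
\end{Proof}

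\subsection{On the Fokker-Planck equation}\label{FPsubsect}

\begin{Theorem}\label{fp}
Let $(m_n,a_n)$ be $\e_n$-flows with $\int|a_n|^{r'}dm_n\le K$. Then there is an $\e$-flow $(m,a)$ with $\int|a|^{r'}dm\le K$ such that, along a subsequence, $m_n\to m$ in $C([0,T];\cP(\G))$ and
\[
B_\e(m,a)\le\liminf_nB_{\e_n}(m_n,a_n).
\]
Here $B_{\e_n}$ is computed with $(H_n,g_n)$, and $B_\e$ with $(H,g)$.
\end{Theorem}

\begin{Proof}
\emph{Step 1: compactness.}
This step does not involve the data. By \eqref{flow} and H\"older's inequality, the functions $t\mapsto\int\phi\,dm_n(t)$ are equicontinuous for each $\phi$ in a dense subset of $C(\G)$. Hence a subsequence of $m_n$ converges in $C([0,T];\cP(\G))$.

The measures $w_n:=a_nm_n$ are bounded. By \cite[Theorem 5.4.4]{ags}, along a further subsequence they converge weakly on $[0,T]\times\hat\G$, and their limit has a density $a$ with respect to the limit of $m_n$, with $\int|a|^{r'}dm\le K$. If $\e>0$, Lemma \ref{ac} shows that $(m,a)$ is a flow. If $\e=0$, we redefine $a=0$ at the vertices, and pass to the limit in \eqref{flow} for $\phi$ constant near the vertices.

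\emph{Step 2: the edges.}
We may assume that $B_{\e_n}(m_n,a_n)$ has a finite limit, and that
\[
\fb_n:=\big[m_nL_n(a_n)+F_n(m_n)\big]dx\,dt\ge0
\]
converges weakly to a measure $\fb$ on $[0,T]\times\G$. Fix an edge $e_j$, a number $p$, and $b\in\{0\}\cup(0,\sup V_j^\e)$. Then $F_n^*(b)\to F^{\e*}(b)$. Fenchel's inequality gives, over the open edge,
\[
\fb\ge\big(-pa-H(t,x,p)+b\big)\,m-F^{\e*}(b)\,dx\,dt .
\]
We separate the absolutely continuous and the singular parts, and take the supremum over rational $p$ and $b$. We obtain
\[
\fb\ge L(a)\,m+F^\e(\rho)\,dx\,dt+f^\infty m^s\qquad\text{on }(0,T)\times\Go .
\]
The terminal costs converge, so the proof is complete if $\e>0$.

\emph{Step 3: the vertices.}
Let $\e=0$, $i\in I$ and $\fb_i:=\fb(\cdot\times\{v_i\})$. Let $t_0$ be a Lebesgue point of $\mu_i$ at which $\fb_i$ has a derivative. It is enough to prove that, for every $\l$ with $A_i(t_0,\l)<\infty$ and every $\th>0$,
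\begin{equation}\label{claimG}
\fb_i'(t_0)\ge(\l-3\th)\mu_i(t_0)-A_i(t_0,\l)-\th .
\end{equation}
We orient the edges away from $v_i$, and omit $i$ and $t_0$ in $\a_{ij}$, $P_{ij}$, $\Psi_i$ and $A_i$.

We first construct step functions $\kappa_j$ on $[0,\infty)$, with finitely many steps, such that the functions $p_j:=P_j(\kappa_j-\l+\th)$ are well defined and
\begin{align}
&F_{n,j}(s)\ge\big(\kappa_j(\e_ns/\a_j)-\th\big)s-C&&\text{for all $s\ge0$ and all large }n,\label{cal1}\\
&\int_0^c\sum_j\a_j\nu_jp_j(c')\,dc'\ge-A(\l)-\th&&\text{for all }c\ge0.\label{cal2}
\end{align}
The function $\Psi(\cdot,\l)$ is nondecreasing and its negative part is integrable, so its limit at infinity is nonnegative. Since the $P_j$ are continuous, strictly increasing and unbounded, there is $c_*$ with $\Psi(c_*,\l-\th)>0$.

Let $\Psi^M$ be obtained from $\Psi(\cdot,\l-\th)$ by replacing each $k_j$ with $\min(k_j,M)$. The $P_j$ are bounded from below. Hence we can fix $M$ so large that $\Psi^M$ is well defined and has the same negative part as $\Psi(\cdot,\l-\th)$. For an integer $N$ and $h:=c_*/N$ we put
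\[
\kappa_j(c):=\left\{\begin{array}{ll}
\min(f_j^\infty,M)&\text{if }c<h,\\
\min(k_j(\a_jlh),M)&\text{if }lh\le c<(l+1)h,\ 1\le l<N,\\
\min(k_j(\a_jc_*),M)&\text{if }c\ge c_*.
\end{array}\right.
\]
The sum $\sum_j\a_j\nu_jp_j(c)$ is bounded from below on $[0,h)$, independently of $N$. It is at least $\Psi^M(c-h)$ on $(h,c_*)$, and it is nonnegative on $[c_*,\infty)$. Since $A(\l-\th)\le A(\l)$, inequality \eqref{cal2} holds for $N$ large.

For \eqref{cal1} we use the monotonicity of $F_{n,j}(s)/s$. If $\e_ns/\a_j\ge h$, the inequality follows from \eqref{limits} at the finitely many points $\a_jlh$. Otherwise, choose $s_0$ with $F_j(s_0)/s_0>\min(f_j^\infty,M)-\th$. For large $n$ the inequality then holds with $C=0$ if $s\ge s_0$, and with $C=Ms_0$ if $s<s_0$.

Each $p_j$ takes finitely many values. Therefore, for small $\tau,\d>0$ and large $n$,
\begin{equation}\label{cal3}
H_{n,j}(t,x,p_j(c))\le\kappa_j(c)-\l+2\th\qquad\text{if }|t-t_0|\le\tau,\ 0\le x\le\d,\ c\ge0.
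\end{equation}
Let a bar denote the average over $[t_0-\tau,t_0+\tau]$. By Lemma \ref{average}, the function $c_n:=\e_n\bar m_n/\a_j$ is of class $W^{1,1}$ on each $e_j$, $j\in Inc_i$, and its value $c_n(0)$ at $v_i$ does not depend on $j$. The same lemma gives
\[
\bar w_n=\a_j\nu_j\,\pd c_n+\bar q_n,\qquad|\bar q_n|\le C_\tau ,
\]
with $C_\tau$ independent of $n$. We apply Fenchel's inequality with $p=p_j(c_n(x))$ and average in time. By \eqref{cal3}, Jensen's inequality and \eqref{cal1}, the density of $\bar\fb_n$ satisfies
\begin{align*}
\bar\fb_n&\ge-p_j(c_n)\bar w_n-\big(\kappa_j(c_n)-\l+2\th\big)\bar m_n+F_{n,j}(\bar m_n)\\
&\ge-\a_j\nu_j\,p_j(c_n)\,\pd c_n+(\l-3\th)\bar m_n-C_\tau\qquad\text{a.e. on }(0,\d)\subset e_j .
\end{align*}
Since $\bar m_n$ has mass $1$, there is $x_j\in(\d/2,\d)$ with $\bar m_n(x_j)\le2/\d$. Thus $c_n(x_j)\to0$ as $n\to\infty$. We integrate over $(0,x_j)$ and sum over $j$. By the chain rule and \eqref{cal2}, the first term contributes
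\[
\sum_j\a_j\nu_j\int_{c_n(x_j)}^{c_n(0)}p_j(c)\,dc\ge-A(\l)-\th-o(1).
\]
Letting $n\to\infty$ and then $\d\to0$, we arrive at
\[
\frac{\fb_i([t_0-\tau,t_0+\tau])}{2\tau}\ge(\l-3\th)\bar\mu_i-A(\l)-\th .
\]
Inequality \eqref{claimG} follows as $\tau\to0$.
\end{Proof}

\subsection{Proof of Theorem \ref{main}}\label{sec4}

\begin{Proofc}{Proof of Theorem \ref{main}}
Part (i) is Proposition \ref{exist}.

\emph{Part (ii).}
Put $\b^\e:=V^\e(m^\e)$. By \eqref{criterion} we have $D_\e=B_\e\ge\min g$, and \eqref{apriori} bounds this quantity from above. Hence $\int|a^\e|^{r'}dm^\e$ is bounded. By Step 1 in the proof of Theorem \ref{fp}, a subsequence of $m^\e$ converges in $C([0,T];\cP(\G))$ to some $m$. The data frozen at $m^\e$ then converge locally uniformly to the data frozen at $m$.

Theorems \ref{hjb} and \ref{fp} provide a $0$-flow $(m,a)$ and a $0$-subsolution $(u,\b,\l)$ with
\[
B_0(m,a)\le\liminf B_\e\le\limsup D_\e\le D_0(u,\b,\l).
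\]
By \eqref{criterion} they form a weak solution of \eqref{MFG0}, and $B_0=D_0$. In particular $\b=f(\rho)$ and $D_\e\to D_0$. In view of \eqref{trace} and \eqref{dlow}, this forces $\tr{u^\e}{m_0}\to\tr{u}{m_0}$ and equality in \eqref{dlow}.

We turn to the strong convergence of $\b^\e$. Fix $N$ and put
\[
Z:=[0,T]\times\{x:\ {\rm dist}(x,\cV)\ge1/N\},\qquad Z':=Z\cap\{\rho\le N\}.
\]
Since $Z$ is closed, $\limsup\iint_ZF^{\e*}(\b^\e)\le\fd(Z)=\iint_ZF^*(\b)$. By \eqref{lscE} on $Z\setminus Z'$, the same bound holds with $Z'$ in place of $Z$. Therefore the nonnegative functions
\[
R^\e:=F^{\e*}(\b^\e)+F^\e(\rho)-\rho\b^\e
\]
tend to $0$ in $L^1(Z')$. For $\th>0$, Fenchel's inequality at $\rho+\th$ gives $R^\e\ge\th(\b^\e-V^\e(\rho+\th))$. Hence
\[
\limsup_{\e\to0}\iint_{Z'}\big(\b^\e-f(\rho)\big)^+\le\iint_{Z'}\big(f(\rho+\th)-f(\rho)\big),
\]
and the right-hand side tends to $0$ with $\th$. Together with the weak convergence, this gives $\b^\e\to f(\rho)$ in $L^1(Z')$. Since $N$ is arbitrary and $\b^\e$ is equi-integrable, the convergence holds in $L^1(Q)$.

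If $f_j$ is strictly increasing, then $m^\e\to\rho$ at each point of $(0,T)\times e_j$ where $V^\e(m^\e)\to f(\rho)$. Applied to a.e. convergent subsequences, this proves the convergence in measure.

\emph{Part (iii).}
Consider two weak solutions, and let $B^k$ be the functional $B_0$ frozen at $m_k$, $k=1,2$. Adding the same constant $c$ to all the Lagrangians at $v_i$ changes $A_i(\l)$ into $A_i(\l-c)$, and $G_i(\mu)$ into $G_i(\mu)+c\mu$. Hence, for every flow,
\[
B^1(m,a)=B^2(m,a)+\int_Q\big(\Phi(m_1)-\Phi(m_2)\big)\,dm+\int_\G\big(g(m_1(T))-g(m_2(T))\big)\,dm(T).
\]
We add the inequalities $B^1(m_1,a_1)\le B^1(m_2,a_2)$ and $B^2(m_2,a_2)\le B^2(m_1,a_1)$, and get
\[
\int_Q\big(\Phi(m_1)-\Phi(m_2)\big)\,d(m_1-m_2)+\int_\G\big(g(m_1(T))-g(m_2(T))\big)\,d(m_1-m_2)(T)\le0 .
\]
By monotonicity both terms vanish. If the inequality for $\Phi$ is strict, then $m_1=m_2$.

In any case the two inequalities that we added are equalities. Thus the second flow and the first subsolution have no gap for the data frozen at $m_1$. Proposition \ref{duality} gives $f(\rho_1)=f(\rho_2)$. If the $f_j$ are strictly increasing, then $\rho_1=\rho_2$. If they are also unbounded, the finiteness of $B_0$ excludes singular parts, and $m_1=m_2$.
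\end{Proofc}

\subsection{Proof of Theorems \ref{lagr} and \ref{ergodic}}

\begin{Proofc}{Proof of Theorem \ref{lagr}}
A $0$-flow $(m,a)$ solves the continuity equation in the ambient Euclidean space, with a velocity field in $L^{r'}(m)$. By the superposition principle \cite[Theorem 8.2.1]{ags}, there is a probability measure $\eta$ on its integral curves whose marginals are the $m(t)$. These curves stay in $\G$, and
\begin{equation}\label{super}
\int\cJ\,d\eta=\int L(a)\,dm+\sum_i\int_0^T\l_i\mu_i\,dt+\int_\G g\,dm(T).
\end{equation}
Conversely, let $\eta$ have initial marginal $m_0$ and $\int\cJ\,d\eta<\infty$. Its marginals, with the conditional mean of $\dot\gamma(t)$ given $\gamma(t)$, form a $0$-flow. By Jensen's inequality, \eqref{super} then holds with $\ge$.

Consider a weak solution and a measure $\eta$ associated with its flow. By \eqref{energy}, $\int\cJ\,d\eta=\tr{u}{m_0}$. For any other $\eta'$ with initial marginal $m_0$, Proposition \ref{duality} gives $\int\cJ\,d\eta'\ge\tr{u}{m_0}$. For $\th>0$ we can build $\eta'$ from a universally measurable selection of $\th$-optimal curves \cite[Proposition 7.50]{bs}. Hence
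\[
\int\cJ\,d\eta\le\int_\G\inf_{\gamma(0)=x}\cJ(\gamma)\ m_0(x)\,dx,
\]
and $\eta$ is a relaxed equilibrium.

Now let $\eta$ be a relaxed equilibrium, with flow $(m,a)$, and freeze the data at $m$. Let $(m',a')$ be another flow, with associated measure $\eta'$. Since $\mu_i\in\pd_\l A_i(\cdot,\l_i)$,
\[
B_0(m',a')+\sum_i\int_0^TA_i(t,\l_i)\,dt\ge\int\cJ\,d\eta'\ge\int\cJ\,d\eta\ge B_0(m,a)+\sum_i\int_0^TA_i(t,\l_i)\,dt .
\]
So $(m,a)$ minimizes $B_0$. Theorem \ref{main}, applied to the frozen data, provides a subsolution with $D_0=\min B_0$. We conclude by \eqref{criterion}.
\end{Proofc}

\begin{Proofc}{Proof of Theorem \ref{ergodic}}
Put $\b^\e:=V^\e(m^\e)$ and $a^\e:=-\pd_pH(x,\pd u^\e;m^\e)$. Testing the two equations with $m^\e$ and $u^\e$ respectively, we find
\[
E^\e=\int_\G\big[m^\e L(a^\e)+F^\e(m^\e)+F^{\e*}(\b^\e)\big].
\]
Testing the first equation with $\z_0/\int_\G\z_0$ gives
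\[
E^\e+C^{-1}\int_\G|\pd u^\e|^r\le C+\frac12\int_\G F^{\e*}(\b^\e).
\]
Hence all these quantities are bounded. As before, along a subsequence, $E^\e\to E$, $u^\e\to u$ uniformly and weakly in $W^{1,r}(\G)$, $\b^\e\rightharpoonup\b$ in $L^1(\G)$, $m^\e\to m$ and $a^\e m^\e\rightharpoonup am$ on $\Go$. In the limit $\int a\,\pd\phi\,dm=0$ for $\phi\in C^1(\G)$. Therefore $am=q\,dx$, where $q$ is constant on each edge and $\sum_jn_{ij}q_j=0$. In particular $a=0$ $m^s$-a.e., and $\int_\G q\,\pd u=0$.

Steps 2 and 3 in the proofs of Theorems \ref{hjb} and \ref{fp} are local in time. We apply them to $u^\e(x)-E^\e t$ and to the constant curve $m^\e$. They give $H(\pd u)+E\le\b\le f^\infty$, whence $E\le f^\infty+L(x,0)$. They also give the first inequality in
\begin{align*}
E&\ge\int_\G\big[\rho L(a)+F(\rho)+F^*(\b)\big]+\int\big[L(x,0)+f^\infty\big]dm^s+\sum_{i\in I}\big[G_i(\mu_i)+A_i(E)\big]\\
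&\ge\int_\G\big[-q\,\pd u+\rho\big(\b-H(\pd u)\big)\big]+E\,m^s(\G)+E\sum_{i\in I}\mu_i\ \ge\ E .
\end{align*}
All the inequalities are thus equalities. This yields $\b=f(\rho)$ and (a)--(d).
\end{Proofc}

\appendix
\section{Appendix}\label{appendix}

\subsection{Auxiliary results for the Fokker-Planck equation}

\begin{Lemma}\label{average}
Let $0\le\e\le1$. Let $m$ and $w=am$ satisfy \eqref{flow} on a time interval, with $m\in L^1$ if $\e>0$. Let $h$ be a function of bounded variation with compact support in that interval, and put $\bar m:=\int h\,m\,dt$ and $\bar w:=\int h\,w\,dt$. Then the flux $\bar q:=\bar w-\e\nu\pd\bar m$ is a bounded function on $\Go$. The bound depends on $h$ only through its support and total variation, on $(m,w)$ only through their masses, and not on $\e$. Moreover
\begin{equation}\label{avflux}
\int_\G\pd\phi\ \bar q\,dx=-\int\Big(\int_\G\phi\,dm(t)\Big)dh(t)\qquad\text{for all }\phi\in W^{1,r}(\G).
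\end{equation}
If $\e>0$, then $\bar m$ is of class $W^{1,1}$ on each edge, and $\bar m_j(v_i)/\a_{ij}$ does not depend on $j\in Inc_i$.
\end{Lemma}

\begin{Proof}
Put $\omega:=-\int m(t)\,dh(t)$. For $\phi$ as in \eqref{flow} we have
\[
\int_{\Go}\big(\e\nu\pd^2\phi\,d\bar m+\pd\phi\,d\bar w\big)=\int_\G\phi\,d\omega .
\]
Hence $\pd\bar q=-\omega$ on $\Go$. So $\bar q$ is a function whose oscillation on each edge is at most $|\omega|(\G)$. Take a smooth $\psi$ with integral $1$, compactly supported in the edge. Then $\int\bar q\psi=\int\psi\,d\bar w+\e\nu\int\pd\psi\,d\bar m$ is bounded, and the bound on $\bar q$ follows.

Identity \eqref{avflux} holds when $\phi$ is constant near the vertices, and then by density. If $\e>0$, then $\e\nu\pd\bar m=\bar w-\bar q\in L^1$. Integrating by parts and using \eqref{avflux}, we find $\sum_i\sum_{j\in Inc_i}\nu_j\bar m_j(v_i)\pd_j\phi(v_i)=0$ for every $\phi$ satisfying the Kirchhoff condition. This proves the last statement.
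\end{Proof}

We denote by $X$ the space of the functions in $C^1([0,T];C^2(\G))$ which satisfy the Kirchhoff condition at all times.

\begin{Lemma}\label{ac}
Let $\e>0$. Let $m\ge0$ be a finite measure on $[0,T]\times\hat\G$, let $a\in L^{r'}(m)$, and let $m_T$ be a finite measure on $\G$. If
\begin{equation}\label{veryweak}
\int\big(\pd_t\phi+\e\nu\pd^2\phi+a\pd\phi\big)\,dm=\int_\G\phi(T)\,dm_T-\int_\G\phi(0)m_0\qquad\text{for all }\phi\in X,
\end{equation}
then $(m,a)$ is an $\e$-flow and $m(T)=m_T$.
\end{Lemma}

\begin{Proof}
Let $\psi$ be smooth with compact support, $\psi(0)=\psi'(0)=0$ and $\psi''(0)=1$. Take $\phi=N^{-2}\psi(Nx)$ near one end of one edge, and $\phi=0$ elsewhere. Letting $N\to\infty$ shows that $m$ does not charge that end.

For $\xi\in C_c^\infty((0,T)\times\Go)$, the measure $\xi m$ solves a heat equation with right-hand side $\omega_1+\pd\omega_2$, where $\omega_1,\omega_2$ are finite measures. The heat kernel and its space derivative are integrable on bounded time strips, so $\xi m\in L^1$. Hence $m\in L^1(Q)$.

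Test functions depending only on $t$ show that $m(t)$ has mass $1$ for a.e. $t$. Test functions of product form then give \eqref{flow} for a.e. $t_1,t_2$. It follows that $m$ has a continuous representative, with end points $m_0$ and $m_T$.
\end{Proof}

\subsection{The duality inequality}\label{appdual}

\begin{Proofc}{Proof of Proposition \ref{duality}}
We first note that \eqref{sub} remains true with $H(\pd u)+S$ in place of $H(\pd u)$. To see this, write $\z=\xi\z+(1-\xi)\z$ with a cut-off function $\xi\in C_c^\infty((0,T)\times\Go)$, and let $\xi\uparrow1$.

\emph{Step 1: regularization of the flow.}
For $\z\in\cZ$, the pair $(m,w)=(\z,\e\nu\pd\z)$ is a stationary solution of \eqref{flow}. Given $\d\in(0,1)$, we put
\[
\tilde m:=(1-\d)m+\d\z_0,\qquad\tilde w:=(1-\d)am+\d\e\nu\pd\z_0 .
\]
We extend this pair to $t<0$ by $(\tilde m(0),\e\nu\pd\tilde m(0))$. Let $h$ be a smooth probability density supported in $(1,2)$, and $h_\eta:=h(\cdot/\eta)/\eta$. An upper index $\eta$ denotes convolution in time with $h_\eta$. Then $\tilde m^\eta(t)=\tilde m(0)$ for $t\le\eta$. By Lemma \ref{average}, the flux $q_\eta:=\tilde w^\eta-\e\nu\pd\tilde m^\eta$ is bounded on $Q$ and
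\begin{equation}\label{ceta}
\frac d{dt}\int_\G\phi\,d\tilde m^\eta=\int_\G\pd\phi\ q_\eta\qquad\text{for }\phi\in W^{1,r}(\G).
\end{equation}
Let $\rho_\eta$ be the density of the absolutely continuous part of $\tilde m^\eta$. The measure $\tilde w^\eta$ is absolutely continuous, and we write its density as $\rho_\eta a_\eta$.

We record three convergence properties. First, put $\cL(m,w):=\int L(dw/dm)\,dm$. Jensen's inequality and dominated convergence give
\[
\limsup_{\eta\to0}\cL(\tilde m^\eta,\tilde w^\eta)\le\cL(\tilde m,\tilde w)\le\cL(m,am)+C\d .
\]
Second, $\b\tilde\rho^\eta\le F^{\e*}(\b)+F^\e(\tilde\rho)^\eta$ is equi-integrable, so $\iint\b\tilde\rho^\eta\to\iint\b\tilde\rho$. Third, $(\rho_\eta,\rho_\eta a_\eta)$ converges a.e. to the densities of the absolutely continuous parts of $(\tilde m,\tilde w)$. This follows by disintegrating these measures with respect to $x$ and applying Lebesgue's differentiation theorem in $t$. The limit densities converge to $(\rho,\rho a)$ as $\d\to0$.

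By Fatou's lemma, as $\eta\to0$ and then $\d\to0$, it is therefore enough to prove
\begin{equation}\label{goal}
\begin{split}
&\tr{u}{\tilde m(0)}+\iint_Q\rho_\eta\big[L(a_\eta)+H(\pd u)+a_\eta\pd u+S\big]+\sum_{i\in I_0}\int_0^TS_i\tilde\mu_i^\eta\\
&\qquad\le\cL(\tilde m^\eta,\tilde w^\eta)+\iint_Q\b\tilde\rho^\eta+\int f^\infty d(\tilde m^s)^\eta+\sum_{i\in I_0}\int_0^T\l_i\tilde\mu_i^\eta+\int_\G g\,d\tilde m^\eta(T).
\end{split}
\end{equation}

\emph{Step 2: the case $\e>0$.}
We apply Lemma \ref{average} with translates of $h_\eta$ and of $h_\eta'$. It shows that $\tilde m^\eta$ and $\pd_t\tilde m^\eta$ are bounded, are continuous on each edge, and satisfy the vertex condition of $\cZ$. By H\"older's inequality $\tilde w^\eta\in L^{r'}(Q)$, and hence $\pd\tilde m^\eta\in L^{r'}(Q)$.

Through piecewise affine interpolation in $x$, we may therefore take $\z=\min(t/\tau,1)\,\tilde m^\eta$ in \eqref{sub}. By \eqref{ceta},
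\[
\int_\G\big(u\,\pd_t\tilde m^\eta+\e\nu\,\pd u\,\pd\tilde m^\eta\big)=\int_\G\rho_\eta a_\eta\,\pd u .
\]
Letting $\tau\to0$ gives \eqref{goal}.

\emph{Step 3: the case $\e=0$.}
A subsolution remains one if $g$ is increased, so we may assume $g\in C^1(\G)$. For $t>T$ we extend $u$ by $g$, and the functions $R:=\b-H(\pd u)-S$ and $\l_i-S_i$ by $0$. Then $-\pd_tu\le R$ on $(0,\infty)\times\Go$.

On an edge with $f_j^\infty<\infty$ we have $R\le f_j^\infty+L_j(t,x,0)$. As in Step 3 of the proof of Theorem \ref{hjb}, the resulting bound on $-\pd_tu(\cdot,x)$ holds at every point of the closed edge. In particular, for $i\in I_0$, the measure $-\pd_tu(\cdot,v_i)$ has no positive atom at $T$. Hence $-\pd_tu(\cdot,v_i)\le\l_i-S_i$ on $(0,\infty)$.

For a function $v$ put $v_\tau(t):=\int h_\tau(s)v(t+s)\,ds$. Then $u_\tau\in C^1([0,T];W^{1,r}(\G))$ and $u_\tau(T)=g$. By \eqref{ceta},
\begin{equation}\label{parts}
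\int_\G u_\tau(0)\tilde m(0)-\int_\G g\,d\tilde m^\eta(T)=-\int_Q\pd_tu_\tau\,d\tilde m^\eta-\iint_Q\pd u_\tau\ q_\eta .
\end{equation}
Since $B_0<\infty$, the measure $m$ does not charge the vertices with $i\notin I_0$, and $m^s$ does not charge the edges with $f_j^\infty=\infty$. We bound $-\pd_tu_\tau$ as follows:
\begin{itemize}
\item by $R_\tau$ on the absolutely continuous part of $\tilde m^\eta$;
\item by $f^\infty+L(t,x,0)+o(1)$, as $\tau\to0$, on its singular part in $\Go$;
\item by $(\l_i-S_i)_\tau$ at $v_i$.
\end{itemize}

We now let $\tau\to0$. The last term in \eqref{parts} converges because $q_\eta=\rho_\eta a_\eta$ is bounded. The terms containing $H(\pd u)+S\ge-C_0$ and $S_i\ge0$ are handled by Fatou's lemma. For the term containing $\b$ we use
\[
\b_\tau\rho_\eta\le\b_\tau\tilde\rho^\eta+f^\infty(\rho_\eta-\tilde\rho^\eta),
\]
where $\b_\tau\tilde\rho^\eta\le F^*(\b)_\tau+F(\tilde\rho^\eta)$ is equi-integrable.

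Finally, $(\tilde m^s)^\eta$ is the sum of $(\rho_\eta-\tilde\rho^\eta)\,dx$ and of the singular part of $\tilde m^\eta$ in $\Go$. On this singular part $d\tilde w^\eta/d\tilde m^\eta=0$, so it contributes the integral of $L(t,x,0)$ to $\cL(\tilde m^\eta,\tilde w^\eta)$. Collecting the terms, we obtain \eqref{goal}.
\end{Proofc}

\subsection{Existence for the viscous system}

\begin{Proposition}\label{exist}
Assume \eqref{H1}--\eqref{H4}. For every $\e>0$, system \eqref{MFGe} has a weak solution.
\end{Proposition}

\begin{Proof}
\emph{Step 1: frozen data.}
On $Y:=C([0,T]\times\hat\G)^2\times C(\G)$ we define the convex functional
\[
\Theta(y_1,y_2,y_3):=\iint_QF^{\e*}\big(H(y_2)-y_1\big)\ \text{ if }y_3\le g,\qquad\Theta:=+\infty\ \text{ otherwise}.
\]
For $\phi\in X$ we put ${\cal T}\phi:=(\pd_t\phi+\e\nu\pd^2\phi,\,\pd\phi,\,\phi(T))$, and we consider
\[
D^*:=\sup_{\phi\in X}\Big\{\int_\G\phi(0)m_0-\Theta({\cal T}\phi)\Big\}.
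\]
For $\phi=\min g-1-(T-t)$, the functional $\Theta$ vanishes in a neighbourhood of ${\cal T}\phi$.

Let $\phi_n$ be a maximizing sequence and $\b_n:=(-\pd_t\phi_n-\e\nu\pd^2\phi_n+H(\pd\phi_n))^+$. Choose smooth convex functions $\vartheta_n$ with
\[
0\le\vartheta_n'\le1,\qquad0\le\vartheta_n(s)-\max(s,\min g)\le1/n .
\]
Then $u_n:=\vartheta_n(\phi_n)$ belongs to $X$. Since $H$ is convex and $H(0)\le0$, we have
\[
-\pd_tu_n-\e\nu\pd^2u_n+H(\pd u_n)\le\b_n,\qquad u_n(T)\le g+1/n,\qquad u_n\ge\max(\phi_n,\min g).
\]
Thus $(u_n,\b_n)$ is an $\e$-subsolution for the terminal cost $g+1/n$. Theorem \ref{hjb} shows that $D^*\le C$, uniformly with respect to the frozen curve. It also provides an $\e$-subsolution with $u\ge\min g$ and $D_\e(u,\b)\ge D^*$.

By the Fenchel-Rockafellar theorem \cite[Chapter III]{et}, $D^*$ is the minimum of $\Theta^*(-m,-w,m_T)$ over the measures which satisfy \eqref{veryweak} with $w$ in place of $am$. The substitution $b=H(y_2)-y_1$ gives
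\begin{align*}
\Theta^*(-m,-w,m_T)={}&\sup_b\Big\{\int b\,dm-\iint_QF^{\e*}(b)\Big\}\\
&+\sup_{y_2}\Big\{-\int y_2\,dw-\int H(y_2)\,dm\Big\}+\sup_{y_3\le g}\int y_3\,dm_T .
\end{align*}
These are standard conjugates of integral functionals \cite{r}. Their finiteness forces $m\ge0$, $m_T\ge0$ and $w=am$ with $a\in L^{r'}(m)$. By Lemma \ref{ac}, $(m,a)$ is then an $\e$-flow, and the sum of the three suprema is $B_\e(m,a)$. Together with Proposition \ref{duality}, this shows that $\min B_\e=D^*=D_\e(u,\b)$.

\emph{Step 2: fixed point.}
The bound on $D^*$ gives a constant $K$ such that every minimizer of every frozen problem satisfies $\int|a|^{r'}dm\le K$. Let $\cK$ be the set of the curves $m$ of the $\e$-flows with this bound. It is convex, and it is compact in $C([0,T];\cP(\G))$ by Theorem \ref{fp}.

To $\bar m\in\cK$ we associate the set of the curves of the minimizers of $B_\e$ frozen at $\bar m$. This is a nonempty convex subset of $\cK$, since $B_\e$ is convex in $(m,am)$. The cost of a fixed flow is continuous in $\bar m$, by dominated convergence. Hence the map has closed graph, by Theorem \ref{fp}. The Kakutani-Fan-Glicksberg theorem gives a fixed point. By Step 1 and \eqref{criterion}, it yields a weak solution of \eqref{MFGe}.
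\end{Proof}

\end{document}
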